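\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate{label=(\roman*),itemsep=3pt}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Power}{\mathrm{PowerSet}}
\newcommand{\ST}{\mathrm{S}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\DeclareMathOperator{\rank}{rank}
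\DeclareMathOperator{\fin}{fin}
\renewcommand{\phi}{\varphi}

\title[The first-order logic of CZF by forcing]{A short forcing proof that the first-order logic of CZF is intuitionistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Passmann's theorem that the first-order logic of CZF is intuitionistic. We interpret CZF in generic extensions of a model of $\VV=\LL$, letting implication and universal quantification refer to those further extensions that change nothing below a sufficiently large rank. A Kripke model is then coded into the failures of GCH. Only textbook facts of classical set theory and Kripke's completeness theorem are used. The proof allows us to add power set, choice, and indeed all $\Pi_3$-theorems of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A theory based on intuitionistic first-order logic, $\IQC$, may prove every substitution instance of a formula that $\IQC$ does not prove. Friedman and \v{S}\v{c}edrov \cite{FS} showed that this happens as soon as the theory has extensionality, pairing, finite unions and full separation. It happens, in particular, for $\IZF$. Constructive Zermelo-Fraenkel set theory, $\CZF$, has separation for bounded formulas only, and Passmann \cite{Passmann} showed that it behaves differently:

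\begin{theorem*}[Passmann]
If $\CZF+\Power+\AC$ proves all substitution instances of a first-order formula $A$, then $\IQC$ proves $A$.
\end{theorem*}

More precisely, he found a translation $\tau$ such that $T+J^\tau\vdash A^\tau$ is equivalent to $J\vdash_\IQC A$, for every $T\subseteq\CZF+\Power+\AC$ and every recursively enumerable first-order theory $J$. His proof, the only one we know of, develops a model of transfinite computation, proves a Kleene--Post theorem for it, and combines the associated realisability with fallible Beth models in the manner of van Oosten \cite{vanOosten}. We obtain the same conclusion, and a little more, without any of these tools:

\begin{theorem*}[see Theorem~\ref{thm:main}]
There is a translation $\tau$, sending atomic formulas to $\Sigma_2$-formulas, such that
\[
T+J^\tau\vdash A^\tau \quad\text{if and only if}\quad J\vdash_\IQC A
\]
for every set of sentences $J$, every sentence $A$, and every $T\subseteq\CZF+\Power+\AC$. This remains true if all $\Pi_3$-theorems of $\ZFC$ are added to $T$.
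\end{theorem*}

The closest earlier work is that of Iemhoff and Passmann \cite{IP}, who determined the first-order logic of $\IKP$ by placing generic extensions of a classical model at the nodes of a Kripke frame, following a construction of Iemhoff \cite{Iemhoff}. They also showed that such a Kripke model cannot satisfy $\CZF$: exponentiation fails once a later node has a new function between old sets. We avoid this obstacle by changing the semantics. An implication or a universal statement will hold in a model $W$ if \emph{there is an ordinal $\lambda$} such that it passes the usual test in all extensions of $W$ with the same $V_\lambda$. Power set holds because $\lambda$ may depend on the parameters. Strong collection holds because forcing is definable, so that set-many ordinals $\lambda$ can be replaced by one. Above any $\lambda$, however, we remain free to alter the continuum function, and this is enough to imitate a Kripke model.

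Several ingredients are borrowed. The semantics is an instance of sheaf semantics over a topological space \cite{FourmanScott}, or equivalently of G\"odel's translation into the modal logic S4. Treating forcing as a definable modality, and labelling Kripke models by statements that forcing can control, such as instances of $\GCH$, goes back to Hamkins and L\"owe \cite{HL}; see also \cite{HLinnebo}. Finite $\Sigma_2$-definable objects that grow in rank extensions appear in work of Hamkins and Woodin \cite{HW}, and our walk through a Kripke frame is modelled on Solovay's \cite{Solovay}. From \cite{Passmann} we keep the plan of matching one universal model and the device of sending a set to the finite part of its rank. We use none of the results of that paper, and we do not treat its second topic, admissible rules.

\subsection*{Overview}
Section~\ref{sec:prelim} fixes notation and states the classical facts we need. Section~\ref{sec:model} defines the model and verifies the axioms of set theory. In Section~\ref{sec:coding} we code a universal Kripke model into it and deduce the theorem.

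\section{Preliminaries}\label{sec:prelim}

\subsection{Constructive Set Theory}

The axioms of $\CZF$ (see \cite{AR}) are extensionality, empty set, pairing, union, infinity, $\Delta_0$-separation, subset collection, and the schemes of \emph{$\in$-induction} and \emph{strong collection}:
\begin{gather*}
\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))\to\forall x\,\phi(x),\\
\forall x\in a\,\exists y\,\phi(x,y)\to\exists b\,\bigl(\forall x\in a\,\exists y\in b\,\phi(x,y)\wedge\forall y\in b\,\exists x\in a\,\phi(x,y)\bigr).
\end{gather*}
Schemes may have parameters, and the logic is intuitionistic logic with equality. A formula is $\Pi_1$, $\Sigma_2$ or $\Pi_3$ if it has literally the form $\forall\bar z\,\delta$, $\exists\bar y\,\forall\bar z\,\delta$ or $\forall\bar x\,\exists\bar y\,\forall\bar z\,\delta$, respectively, where $\delta$ is $\Delta_0$ and blocks may be empty. The following theory lets us treat most axioms at once.

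\begin{definition}
Let $\ST$ be the intuitionistic theory axiomatised by $\in$-induction, strong collection, and all $\Pi_3$-sentences provable in $\ZFC$.
\end{definition}

\begin{lemma}\label{lem:S}
The theory $\ST$ proves all axioms of $\CZF+\Power+\AC$.
\end{lemma}
\begin{proof}
Empty set, pairing, union, infinity, power set and the instances of $\Delta_0$-separation are theorems of $\ZFC$ of the form $\forall\bar x\,\exists y\,\forall z\,\delta$. So is extensionality, written as $\forall a\,\forall b\,(a\subseteq b\wedge b\subseteq a\to a=b)$. The axiom of choice has the form $\forall a\,(\delta\to\exists f\,\delta')$ with $\delta,\delta'$ bounded, and follows from the $\ZFC$-theorem $\forall a\,\exists f\,(\delta\to\delta')$. Subset collection follows from power set and strong collection \cite{AR}: if $\forall x\in a\,\exists y\in b\,\phi$, then strong collection for $y\in b\wedge\phi$ yields a collecting set in $\mathcal P(b)$.
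\end{proof}

\subsection{Logics \& Kripke Models}

As in \cite{Passmann}, the language of $\IQC$ has countably many relation symbols, and neither equality nor function symbols. A \emph{translation} $\tau$ assigns to each $R(\bar x)$ a set-theoretic formula with free variables among $\bar x$. It extends to all formulas by fixing $\bot$ and commuting with the connectives and quantifiers. We put $J^\tau=\{B^\tau\mid B\in J\}$. The \emph{first-order logic} $\QL(T)$ of a set theory $T$ is the set of those $A$ for which $T\vdash A^\tau$ under every translation $\tau$. When speaking of provability, we identify formulas with their universal closures.

For a Kripke model $K$ we write $\preceq$ for the partial order, $D_v$ for the domain at the node $v$, and $v\Vdash_K A$ for the satisfaction relation.

\begin{fact}[Kripke; see {\cite[Chapter 2]{TvD}}]\label{fact:kripke}
A sentence that is unprovable in $\IQC$ fails at the root of some Kripke model with countably many nodes and countable domains.
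\end{fact}

Call $K$ \emph{universal} if its set of nodes is $\omega$, the node $0$ is $\preceq$-least, $0\in D_v\subseteq\omega$ for all $v$, and every sentence $A$ with $0\Vdash_K A$ is provable in $\IQC$. Universal models exist. Indeed, take a countermodel for each unprovable sentence, renaming individuals so that its domains are subsets of $\omega$ containing $0$. Place these models side by side above a new root, which has domain $\{0\}$ and satisfies no atomic formula, and number the nodes. We regard universal models as subsets of $V_\omega$. Being universal is a $\Delta_1$-property, hence absolute for transitive models of $\ZFC$.

\subsection{Absoluteness \& Forcing}

A \emph{beth fixed point} is an ordinal $\beta=\beth_\beta$. Equivalently, $\beta>\omega$ and there is a bijection from $\beta$ to $V_\beta$. There are arbitrarily large such ordinals.

\begin{fact}[L\'evy \cite{Levy}]\label{fact:levy}
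If $\beta$ is a beth fixed point, then $V_\beta=H_\beta$ is a $\Sigma_1$-elementary substructure of $\VV$.
\end{fact}

For any formula $\theta$, the statement
\begin{equation}\label{eq:local}
\text{there is a beth fixed point $\beta$ such that $\bar x\in V_\beta$ and $V_\beta\vDash\theta(\bar x)$}
\end{equation}
is equivalent in $\ZFC$ to a $\Sigma_2$-formula. To see this, assert the existence of $\beta>\omega$, of the sequence $\langle V_\alpha\mid\alpha\le\beta\rangle$, and of a bijection $\beta\to V_\beta$. The only further unbounded quantifier is the universal one saying that each $V_{\alpha+1}$ contains all subsets of $V_\alpha$.

By a \emph{generic extension} we mean an extension by set forcing, possibly trivial. Generic extensions of a countable transitive model of $\ZFC$ are again such models, with the same ordinals and the same constructible sets.

\begin{fact}[see {\cite[Chapters VII and VIII]{Kunen}}]\label{fact:forcing}
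Let $W$ be a countable transitive model of $\ZFC$.
\begin{enumerate}
\item For each formula $\chi$, the set of $\bar a\in W$ such that $\chi(\bar a)$ is true in all generic extensions of $W$ is definable over $W$, by a formula depending only on $\chi$.
\item A generic extension of a generic extension of $W$ is a generic extension of $W$.
\item Suppose that, in $W$, $\kappa=\nu^+$ and $\GCH$ holds at all cardinals $\ge\nu$. Adding $\kappa^{++}$ Cohen subsets of $\kappa$ preserves cardinals, adds no sequences of length $<\kappa$ of elements of $W$, makes $2^\kappa=\kappa^{++}$, and changes $2^\mu$ for no other $\mu$.
\end{enumerate}
\end{fact}

Item (i) is the forcing theorem and (ii) is two-step iteration. Item (iii) is the usual count of nice names for a poset that is ${<}\kappa$-closed, has the $\kappa^+$-chain condition and has size $\kappa^{++}$.

\section{A Model of CZF}\label{sec:model}

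Fix a countable transitive model $M$ of $\ZFC+\VV=\LL$. As usual in forcing arguments, a model of a finite fragment will suffice; see the end of the proof of Theorem~\ref{thm:main}.

\subsection{Definitions \& Basic Properties}

Say that an ordinal $\alpha$ is \emph{marked} if $2^{\aleph_\alpha}>\aleph_{\alpha+1}$.

\begin{definition}
A \emph{world} is a generic extension of $M$ in which only finitely many ordinals are marked. For worlds $W,W'$ and an ordinal $\lambda\in M$, we write $W\le_\lambda W'$ if $W'$ is a generic extension of $W$ and $V_\lambda^{W'}=V_\lambda^W$. A property holds \emph{for all $W'$ near $W$} if there is a $\lambda$ such that it holds for all worlds $W'\ge_\lambda W$.
\end{definition}

The model $M$ is a world with no marked ordinals. Each $\le_\lambda$ is reflexive and, by Fact~\ref{fact:forcing}(ii), transitive, and it shrinks as $\lambda$ grows. Hence what holds near $W$ holds at $W$, and if finitely many properties hold near $W$, then so does their conjunction.

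For every formula $\chi(\bar x)$ there is a formula $\Box_\lambda\chi(\bar x)$, with the additional free variable $\lambda$, such that for all worlds $W$ and $\bar a\in W$,
\begin{equation}\label{eq:box}
W\vDash\Box_\lambda\chi(\bar a)\quad\text{if and only if}\quad W'\vDash\chi(\bar a)\text{ for all worlds }W'\ge_\lambda W.
\end{equation}
To obtain it, apply Fact~\ref{fact:forcing}(i) to ``if only finitely many ordinals are marked and $V_\lambda=u$, then $\chi(\bar x)$'', and let $u$ be $V_\lambda^W$.

\begin{definition}\label{def:val}
For a world $W$ and a set-theoretic sentence $\phi$ with parameters in $W$, we define $W\Vdash\phi$, read ``$W$ \emph{validates} $\phi$'', by recursion:
\begin{enumerate}
\item $W\Vdash a\in b$ iff $a\in b$; \ $W\Vdash a=b$ iff $a=b$; \ and $W\nVdash\bot$;
\item $W\Vdash\phi\wedge\psi$ iff $W\Vdash\phi$ and $W\Vdash\psi$;
\item $W\Vdash\phi\vee\psi$ iff $W\Vdash\phi$ or $W\Vdash\psi$;
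\item $W\Vdash\exists x\,\phi(x)$ iff $W\Vdash\phi(a)$ for some $a\in W$;
\item $W\Vdash\phi\to\psi$ iff, for all $W'$ near $W$, $W'\Vdash\phi$ implies $W'\Vdash\psi$;
\item $W\Vdash\forall x\,\phi(x)$ iff, for all $W'$ near $W$, $W'\Vdash\phi(a)$ for every $a\in W'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\phi(\bar x)$ be a formula.
\begin{enumerate}
\item \emph{(Persistence.)} If $W\Vdash\phi(\bar a)$, then $W'\Vdash\phi(\bar a)$ for all $W'$ near $W$.
\item \emph{(Definability.)} There is a formula $\phi^*$ such that, for all worlds $W$ and $\bar a\in W$, $W\Vdash\phi(\bar a)$ if and only if $W\vDash\phi^*(\bar a)$.
\item \emph{(Soundness.)} If $\phi$ follows intuitionistically from a finite set $\Gamma$, and $W$ validates $\Gamma$ under an assignment in $W$, then $W$ validates $\phi$ under that assignment.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use induction on $\phi$. The cases of atoms, $\wedge$, $\vee$ and $\exists$ are immediate. If $\lambda$ witnesses clause (v) or (vi) at $W$, then by transitivity it does so at every $W'\ge_\lambda W$.

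(ii) Let $*$ fix atomic formulas and $\bot$, and commute with $\wedge$, $\vee$ and $\exists$. Using \eqref{eq:box}, put $(\phi\to\psi)^*=\exists\lambda\,\Box_\lambda(\phi^*\to\psi^*)$ and $(\forall x\,\phi)^*=\exists\lambda\,\Box_\lambda\forall x\,\phi^*$.

(iii) We use induction on natural deduction derivations, for all worlds at once. The rules for $\bot$, $=$, $\wedge$, $\vee$ and $\exists$ are checked as in classical semantics. The elimination rules for $\to$ and $\forall$ are sound because what holds near $W$ holds at $W$. For their introduction rules, note that all $W'$ near $W$ validate $\Gamma$ by (i), and apply the induction hypothesis in each such $W'$.
\end{proof}

\subsection{The Axioms}

The next lemma is the main point of the construction.

\begin{lemma}\label{lem:bounded}
Let $a\in W$, and let $\phi$ be any formula with parameters in $W$. Then $W\Vdash\forall x\in a\,\phi(x)$ if and only if $W\Vdash\phi(b)$ for all $b\in a$. Likewise, $W\Vdash\exists x\in a\,\phi(x)$ if and only if $W\Vdash\phi(b)$ for some $b\in a$.
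\end{lemma}
\begin{proof}
As $W$ is transitive, only the backward direction of the first claim needs an argument. Suppose that $W\Vdash\phi(b)$ for all $b\in a$. By persistence and definability,
\[
W\vDash\forall x\in a\,\exists\lambda\,\Box_\lambda\phi^*(x).
\]
By collection in $W$, one $\lambda$ works for all $x\in a$. So every $W'\ge_\lambda W$ validates $\phi(b)$ for all $b\in a$. By transitivity of $\le_\lambda$, every $W'\ge_\lambda W$ validates $c\in a\to\phi(c)$ for all $c\in W'$. Thus $W\Vdash\forall x\,(x\in a\to\phi(x))$.
\end{proof}

\begin{lemma}\label{lem:sigma2}
If $\phi$ is $\Sigma_2$ and $\bar a\in W$, then $W\Vdash\phi(\bar a)$ if and only if $W\vDash\phi(\bar a)$.
\end{lemma}
\begin{proof}
First observe that a $\Pi_1$-statement about $\bar a$ that is true in $W$ is true in all $W'$ near $W$. Indeed, let $\beta$ be a beth fixed point of $W$ with $\bar a\in V_\beta^W$. If $W\le_\beta W'$, then the bijection $\beta\to V_\beta^W$ shows that $\beta$ is a beth fixed point of $W'$ as well. By Fact~\ref{fact:levy}, $V_\beta^W$ is $\Sigma_1$-elementary in both worlds.

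Now we use induction on $\phi$, for all worlds at once. Atoms, $\bot$, $\wedge$, $\vee$ and $\exists$ are immediate, and bounded quantifiers are covered by Lemma~\ref{lem:bounded}. In the remaining cases, $\phi$ is an implication between $\Delta_0$-formulas or begins with an unbounded $\forall$. Either way, $\phi$ is $\Pi_1$, and the induction hypothesis shows that $W\Vdash\phi(\bar a)$ if and only if $\phi(\bar a)$ is true in all $W'$ near $W$. By the observation, this is equivalent to $W\vDash\phi(\bar a)$.
\end{proof}

\begin{theorem}\label{thm:axioms}
Every world validates every sentence provable in $\ST$.
\end{theorem}
\begin{proof}
By soundness, we need only consider the axioms. Let $\forall\bar x\,\phi(\bar x)$ be a theorem of $\ZFC$, where $\phi$ is $\Sigma_2$. By Lemma~\ref{lem:sigma2}, every world validates $\phi(\bar a)$ for all its elements $\bar a$. So every world validates $\forall\bar x\,\phi(\bar x)$.

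For the two schemes, it suffices to show that any world $W$ that validates the antecedent of an instance, with parameters in $W$, also validates the consequent.

Suppose that $W\Vdash\forall x\in a\,\exists y\,\phi(x,y)$. By Lemma~\ref{lem:bounded} and definability, $W\vDash\forall x\in a\,\exists y\,\phi^*(x,y)$. Strong collection is a theorem of $\ZFC$, so there is a $b\in W$ with
\[
W\vDash\forall x\in a\,\exists y\in b\,\phi^*(x,y)\wedge\forall y\in b\,\exists x\in a\,\phi^*(x,y).
\]
By Lemma~\ref{lem:bounded}, $W$ validates the same sentence with $\phi$ in place of $\phi^*$.

Suppose that $W$ validates $\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))$. By persistence, so do all $W'$ near $W$. For such a $W'$ and any $a\in W'$, Lemma~\ref{lem:bounded} shows that $W'\Vdash\phi(a)$ provided that $W'\Vdash\phi(b)$ for all $b\in a$. As $\in$ is well-founded, $W'\Vdash\phi(a)$ for all $a\in W'$. Hence $W\Vdash\forall x\,\phi(x)$.
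\end{proof}

\section{Coding a Kripke Model}\label{sec:coding}

\subsection{Reading a node off a world}

Let $K$ be the $<_\LL$-least universal Kripke model in $M$. It has the same parameter-free $\Sigma_1$-definition in all worlds: some $\LL_\gamma$ contains $K$, which is universal, and no $<_\LL$-smaller element of $\LL_\gamma$ is universal.

Write $\fin(\alpha)$ for the $n\in\omega$ such that $\alpha=\gamma+n$ with $\gamma$ zero or a limit. We read the marked ordinals as instructions for a walk through $K$.

\begin{definition}
Work in a world $W$. Start at the node $0$ and run through the marked ordinals $\xi$ in increasing order. At $\xi$, move from the current node $v$ to the node $\fin(\xi)$ if $v\preceq\fin(\xi)$, and stay at $v$ otherwise. Let $k_W(\alpha)$ be the node reached after the marked ordinals below $\alpha$, and let $k_W$ be the final node. For $a\in W$ of rank $\alpha$, put
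\[
d_W(a)=\begin{cases}\fin(\alpha),&\text{if }\fin(\alpha)\in D_{k_W(\alpha)},\\ 0,&\text{otherwise.}\end{cases}
\]
\end{definition}

Thus $k_M=0$. The nodes $k_W(\alpha)$ are $\preceq$-increasing in $\alpha$, and equal to $k_W$ for large $\alpha$.

These definitions are local. Let $\beta$ be a beth fixed point of $W$. Then $V_\beta^W$ identifies $K$ correctly, by Fact~\ref{fact:levy}. It also decides correctly whether an ordinal $\alpha<\beta$ is marked, since it contains $\aleph_{\alpha+1}$, $\mathcal P(\aleph_\alpha)$ and all maps between them in $W$. Therefore:
\begin{equation}\label{eq:locality}
\text{evaluated in $V_\beta^W$, the definitions of $k$ and $d$ yield $k_W(\beta)$ and $d_W{\restriction}V_\beta^W$.}
\end{equation}

\begin{lemma}\label{lem:coding}
Let $W$ be a world and $\bar a\in W$.
\begin{enumerate}
\item The function $d_W$ maps $W$ onto $D_{k_W}$.
\item For all $W'$ near $W$, we have $k_W\preceq k_{W'}$ and $d_{W'}(\bar a)=d_W(\bar a)$.
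\item For every $\lambda$ and every $v\succeq k_W$, there is a world $W'\ge_\lambda W$ with $k_{W'}=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The values of $d_W$ lie in $D_{k_W}$ because domains increase. If $\gamma$ is a limit above all marked ordinals, then $d_W(\gamma+n)=n$ for each $n\in D_{k_W}$.

(ii) Let $\beta$ be a beth fixed point of $W$ above the ranks of $\bar a$ and above all marked ordinals. If $W\le_\beta W'$, then $\beta$ is a beth fixed point of $W'$. So \eqref{eq:locality}, applied in both worlds, gives $k_W=k_W(\beta)=k_{W'}(\beta)\preceq k_{W'}$ and $d_W(\bar a)=d_{W'}(\bar a)$.

(iii) If $v=k_W$, take $W'=W$. Otherwise $v\ne0$. In $W$, choose a limit $\gamma$ above all marked ordinals with $\aleph_\gamma>|V_\lambda|$, and let $\kappa$ be the successor cardinal $\aleph_{\gamma+v}$. Obtain $W'$ by adding $\kappa^{++}$ Cohen subsets of $\kappa$. By Fact~\ref{fact:forcing}(iii), $V_\lambda$ is unchanged, and the marked ordinals of $W'$ are those of $W$ followed by $\gamma+v$. So $W'$ is a world, and its walk makes one more step, from $k_W$ to $v$.
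\end{proof}

\subsection{The translation}

For a relation symbol $R$, let $\theta_R(\bar x)$ be the set-theoretic formula expressing $k\Vdash_K R(d(\bar x))$. Let $\tau(R(\bar x))$ be a $\Sigma_2$-formula that is equivalent in $\ZFC$ to \eqref{eq:local} with $\theta=\theta_R$. This defines a translation $\tau$. It has no parameters and does not depend on $M$.

\begin{lemma}\label{lem:truth}
For every first-order formula $A(\bar x)$, every world $W$ and all $\bar a\in W$,
\[
W\Vdash A^\tau(\bar a)\quad\text{if and only if}\quad k_W\Vdash_K A(d_W(\bar a)).
\]
\end{lemma}
\begin{proof}
We use induction on $A$. Let $A$ be $R(\bar x)$. By Lemma~\ref{lem:sigma2} and \eqref{eq:locality}, $W\Vdash A^\tau(\bar a)$ if and only if $k_W(\beta)\Vdash_K R(d_W(\bar a))$ for some beth fixed point $\beta$ of $W$ with $\bar a\in V_\beta^W$. Since $k_W(\beta)\preceq k_W$, with equality for large $\beta$, this is equivalent to $k_W\Vdash_K R(d_W(\bar a))$.

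The cases of $\bot$, $\wedge$ and $\vee$ are immediate, and that of $\exists$ follows from Lemma~\ref{lem:coding}(i).

For the other two cases, note that for any property $\Phi$ of nodes and tuples the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Phi(k_{W'},d_{W'}(\bar a))$ holds for all $W'$ near $W$;
\item $\Phi(v,d_W(\bar a))$ holds for all $v\succeq k_W$.
\end{enumerate}
Indeed, (b) implies (a) by Lemma~\ref{lem:coding}(ii). For the converse, take a $\lambda$ that witnesses both (a) and Lemma~\ref{lem:coding}(ii), and apply Lemma~\ref{lem:coding}(iii).

If $A$ is $B\to C$, let $\Phi(v,\bar c)$ say that $v\Vdash_K B(\bar c)$ implies $v\Vdash_K C(\bar c)$. If $A$ is $\forall y\,B(y,\bar x)$, let $\Phi(v,\bar c)$ say that $v\Vdash_K B(e,\bar c)$ for all $e\in D_v$. In both cases, (b) is the definition of $k_W\Vdash_K A(d_W(\bar a))$. By the induction hypothesis, together with Lemma~\ref{lem:coding}(i) for $W'$ in the second case, (a) is equivalent to $W\Vdash A^\tau(\bar a)$.
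\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a set of theorems of $\ST$; for instance, let $T\subseteq\CZF+\Power+\AC$. For every set $J$ of first-order sentences and every sentence $A$, we have $T+J^\tau\vdash A^\tau$ if and only if $J\vdash_\IQC A$.
\end{theorem}
\begin{proof}
The instance is covered by Lemma~\ref{lem:S}. If $J\vdash_\IQC A$, then translating a derivation shows that $J^\tau\vdash A^\tau$. Conversely, suppose that $T+J^\tau\vdash A^\tau$. By the deduction theorem, there are $B_1,\dots,B_n\in J$ such that $\ST\vdash C^\tau$, where $C$ is $B_1\wedge\dots\wedge B_n\to A$. Theorem~\ref{thm:axioms} gives $M\Vdash C^\tau$. As $k_M=0$, Lemma~\ref{lem:truth} gives $0\Vdash_K C$. Since $K$ is universal, $\IQC$ proves $C$, and so $J\vdash_\IQC A$.

It remains to remove the assumption that $M$ satisfies all of $\ZFC$. For a given derivation of $C^\tau$, we apply our lemmas to finitely many formulas only, so we need only finitely many axioms of $\ZFC$ to hold in the worlds. Each world is a single generic extension of $M$. It is therefore enough that $M$ satisfies a sufficiently large finite fragment of $\ZFC+\VV=\LL$, and $\ZFC$ proves, by reflection, that any given such fragment has a countable transitive model \cite[Chapters IV and VII]{Kunen}.
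\end{proof}

The argument is thus carried out in $\ZFC$ one derivation at a time, as is any argument by forcing or by a proper class model, including the realisability model of \cite{Passmann}. The case $J=\emptyset$ gives:

\begin{corollary}
If $T$ is a set of theorems of $\ST$, then $\QL(T)=\IQC$. In particular, $\QL(\CZF)=\QL(\CZF+\Power+\AC)=\IQC$.
\end{corollary}

\begin{remark}
The argument for strong collection does not extend to full separation, in accordance with the theorem of Friedman and \v{S}\v{c}edrov. The set $b=\{x\in a\mid W\Vdash\phi(x)\}$ does belong to $W$, by definability. However, an element of $a\setminus b$ may come to satisfy $\phi$ in worlds $W'\ge_\lambda W$ for arbitrarily large $\lambda$, and then $W$ does not validate $\forall x\in a\,(\phi(x)\to x\in b)$. Strong collection only requires that what is already validated remains so.
\end{remark}

\end{document}
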